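# A short proof of the Spitzer–Erickson and Kesten–Maller theorems for Markov random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alsmeyer and Buckmann extended the Spitzer–Erickson criterion for positive divergence, and the Kesten–Maller criterion for moments of last exit and related times, to random walks driven by a positive recurrent Markov chain on a countable state space. We derive both theorems from two elementary estimates. One is an application of Markov's inequality. The other is an exponential bound, obtained by deleting the deepest excursion of the walk and using its depth as the truncation level. The corresponding theorems for iid increments are not assumed. The argument also gives a criterion for convergence of the Spitzer series that needs no extra moment condition on the driving chain.

**AMS 2000 subject classifications:** 60K15 (60J10, 60G50, 60G40)

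**Keywords:** Markov random walk, positive divergence, last exit time, Spitzer series, Spitzer–Erickson theorem, Kesten–Maller theorem

## 1 Introduction

Two basic questions about a random walk on the line are whether it tends to $+\infty$ and, if so, how long it takes to leave a half-line for good. For iid increments, the first was answered by Spitzer [11] and Erickson [3]. The second was answered, in terms of power moments, by Janson [8] for finite mean and by Kesten and Maller [9] in general.

Now let $(M_n)_{n\ge0}$ be an irreducible, positive recurrent Markov chain on a countable set $\mathcal S$. Given this chain, let $X_1,X_2,\dots$ be independent real random variables, the law of $X_n$ being a fixed function of $(M_{n-1},M_n)$. With $S_0=0$ and $S_n=X_1+\dots+X_n$, the sequence $(M_n,S_n)_{n\ge0}$ is a *Markov random walk* (MRW). Alsmeyer and Buckmann answered both questions for MRW in Theorems 6.1 and 6.3 of [1]. Their proofs apply the iid theory to the walk observed at the returns of the chain to a fixed state. Parts of these results can also be deduced from work on perturbed random walks [2, 6].

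We give direct proofs of these two theorems; the supplementary criteria in [1, Theorems 6.4–6.10] are not treated. Beyond the strong Markov property and basic integration theory, we use only the Borel–Cantelli lemma, Wald's identity, and the maximal inequality $\mathbb P(\sup_n Z_n\ge a)\le 1/a$ for a nonnegative supermartingale with $Z_0=1$.

Several ingredients are classical. The function $J$ below, and its role as the time needed to climb to a given level, come from Erickson [3]. Lower bounds through one large jump are standard, see Zachary [13]. Exponential bounds for truncated sums go back to Fuk and Nagaev [5]; for a recent use of the reciprocal truncation level as exponent, see [12, Proposition 4.5]. Martingale methods were applied to last exit times under power-type tail conditions in [7]. The main simplification here is to truncate at the random depth of the deepest excursion. This gives one inequality, (5.3), that covers positive divergence and all moments, for finite and infinite mean alike.

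Notation is fixed in Section 2, and the theorems are stated in Section 3. Section 4 deals with a change of the initial state, and Section 5 contains the proofs. Section 6 explains two necessary corrections to the wording of [1, Theorem 6.1]. Section 7 compares our argument with the earlier ones.

## 2 Preliminaries

Write $\mathbb P_i=\mathbb P(\cdot\mid M_0=i)$. Let $\tau_n(i)$ be the $n$th positive time at which the chain visits $i$, with $\tau_0(i)=0$ and $\tau(i)=\tau_1(i)$. For $x\ge0$, put

$$\sigma^>(x)=\inf\{n\ge1:S_n>x\},\qquad \sigma^{\le}(-x)=\inf\{n\ge1:S_n\le -x\},$$

$$\rho(x)=\sup\{n\ge0:S_n\le x\},\qquad \sigma_{\min}=\inf\{n\ge1:S_n=\inf\nolimits_{k\ge1}S_k\}.$$

When $i$ is fixed, we work under $\mathbb P_i$ and drop $i$ from the notation. The times $\tau_n$ cut the path into iid *cycles*, and $\mathbb E\tau<\infty$. Define

$$W_n=S_{\tau_n},\qquad Y_n=W_n-W_{n-1},\qquad D_n=\max_{\tau_{n-1}<t\le\tau_n}(S_t-W_{n-1})^-,$$

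and $(Y,D)=(Y_1,D_1)$. Thus $D_n\ge Y_n^-$ is the depth of the $n$th cycle. The index of the last cycle that reaches $(-\infty,x]$ is

$$K(x)=\sup\{k\ge1:W_{k-1}-D_k\le x\},$$

and $\rho(x)\le\tau_{K(x)}$. For $y>0$, let

$$m(y)=\mathbb E(Y^+\wedge y),\qquad A(y)=m(y)-\mathbb E(Y^-\wedge y),\qquad J(y)=\frac{y}{m(y)},$$

and let $J(0)=1$. We write $D^i,A_i,J_i$ when the state matters. If $Y\le0$ a.s., the convention in [1] is $J(y)=y$, but our proofs use $J$ only when $\mathbb P(Y>0)>0$.

In that case $1/J(y)=\mathbb E(1\wedge (Y^+/y))$, so $J$ is nondecreasing and $J\ge1$. Since $J(y)/y$ is nonincreasing,

$$J(x+y)\le J(x)+J(y)\le 2J(x)J(y),\qquad J(y)\le J(1)(1+y).\tag{2.1}$$

For $y>0$, Markov's inequality gives

$$\mathbb P(W_n>y)\le\mathbb P\Big(\sum_{k=1}^n(Y_k^+\wedge y)\ge y\Big)\le\frac n{J(y)}.\tag{2.2}$$

The letter $C$ denotes a finite constant that may change from line to line but does not depend on $n,k,u,x,y$. For fixed $c,\alpha>0$ and all $u\ge1$,

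$$\sum_{n\ge1}e^{-cn/u}\le \frac uc,\qquad \sum_{n\ge1}n^{\alpha-1}e^{-cn/u}\le Cu^\alpha.\tag{2.3}$$

An ordinary random walk is a MRW with one state, for which $D=Y^-$. Anything proved for MRW therefore applies to $(W_n)$, with the same $A$ and $J$. It also applies to the walk

$$(bn-\tau_n)_{n\ge0},\qquad b:=4\,\mathbb E\tau,$$

whose increments are integrable with positive mean.

## 3 Main results

The words "some/all" mean that the two versions of a condition are equivalent. These equivalences are part of what we prove. As in [1], let $\mathbb V_i$ be the measure on $(0,\infty)$ with tails $\mathbb V_i((y,\infty))=\mathbb E_i\sum_{k=1}^{\tau(i)}\mathbf 1_{\{S_k^->y\}}$.

**Theorem 3.1.** *The conditions*

* **(a)** *$S_n\to\infty$ $\mathbb P_i$-a.s. for all $i$ (positive divergence),*
* **(b)** *$\liminf_{y\to\infty}A_i(y)>0$ and $\mathbb E_iJ_i(D^i)<\infty$ for some/all $i$,*
* **(c)** *$\sum_{n\ge1}n^{-1}\mathbb P_i(S_n\le x)<\infty$ for some/all $(i,x)\in\mathcal S\times[0,\infty)$,*
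* **(d)** *$\mathbb E_i\sigma^>(x)<\infty$ for all $(i,x)\in\mathcal S\times[0,\infty)$*

*satisfy* (a) $\Leftrightarrow$ (b) $\Rightarrow$ (c) $\Rightarrow$ (d). *Condition* (c) *holds if and only if, for some/all $i$,*

$$S_{\tau_n(i)}\to\infty\ \ \mathbb P_i\text{-a.s.}\quad\text{and}\quad \mathbb E_i\sum_{k=1}^{\tau(i)}\log^+\frac{J_i(S_k^-)}{k}<\infty.\tag{3.1}$$

*If $\mathbb E_i\tau(i)\log\tau(i)<\infty$ for some/all $i$, the second condition in* (3.1) *may be replaced by*

$$\int\log J_i(y)\,\mathbb V_i(dy)<\infty.\tag{3.2}$$

**Remark 3.2.** This is [1, Theorem 6.1], with the additional criterion (3.1) and two corrections.

First, [1] asks in (b) only that $A_i(y)>0$ for large $y$. By Lemma 5.2, the two versions of (b) can differ only if $S_{\tau(i)}$ is integrable with mean zero. In that case (a) fails by Lemma 5.4.

Second, [1] states (3.2) without the requirement $S_{\tau_n(i)}\to\infty$, which is necessary for (c). Section 6 shows that the statement is false without either correction.

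**Theorem 3.3** ([1, Theorem 6.3]). *Let $\alpha>0$. Suppose that the MRW is positive divergent and that $\mathbb E_i\tau(i)^{1+\alpha}<\infty$ for some/all $i$. Then each of the following conditions implies the others:*

* **(a)** *$\mathbb E_iJ_i(D^i)^{1+\alpha}<\infty$ for some/all $i$.*
* **(b)** *$\mathbb E_i\rho(x)^\alpha<\infty$ for some/all $(i,x)\in\mathcal S\times[0,\infty)$.*
* **(c)** *$\mathbb E_i\sigma_{\min}^\alpha<\infty$ for some/all $i$.*
* **(d)** *For some/all $i$, there is an $x\ge0$ with $\mathbb P_i(\sigma^\le(-x)=\infty)>0$ and $\mathbb E_i\sigma^\le(-x)^\alpha\mathbf 1_{\{\sigma^\le(-x)<\infty\}}<\infty$.*

*Under these conditions, the expectation in* (d) *is finite for all $i$ and all $x\ge0$.*

The nontriviality assumption of [1] is not needed in either theorem.

## 4 Solidarity results

**Lemma 4.1.**

(a) *Let $F(x)$ be $\rho(x)^\alpha$ or $\sum_{n\ge1}n^{-1}\mathbf 1_{\{S_n\le x\}}$. If $\mathbb E_iF(x)<\infty$ for one $i$ and all $x\ge0$, then the same holds for every initial state.*

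(b) *Let $f(t)$ be $t^{1+\alpha}$ or $t\log(1+t)$. If $\mathbb E_if(\tau(i))$ is finite for one $i$, then it is finite for all $i$.*

*Proof.* (a) Given $j\in\mathcal S$, choose $r\ge1$ and $z\ge0$ such that $B=\{M_r=j,\ S_r\le z\}$ has positive $\mathbb P_i$-probability. On $B$, the inequality $S_{r+n}-S_r\le x$ implies $S_{r+n}\le x+z$. Since $r+n\le(r+1)n$, the Markov property gives, for both choices of $F$,

$$(r+1)\,\mathbb E_iF(x+z)\ge\mathbb P_i(B)\,\mathbb E_jF(x).$$

(b) This fact is classical; here is a proof. The function $f$ is increasing, and there is a $\beta$ with $f(nt)\le n^\beta f(t)$ for all $n\ge1$. Hence $f(t_1+\dots+t_n)\le n^\beta\sum_k f(t_k)$.

Under $\mathbb P_i$, let $\gamma$ be the index of the second cycle that visits $j$. It has a negative binomial law. Given which cycles visit $j$, each $f(\tau_k-\tau_{k-1})$ has conditional mean at most $C$. Since $\tau_2(j)-\tau_1(j)\le\tau_\gamma(i)$, we obtain $\mathbb E_jf(\tau(j))\le C\,\mathbb E_i\gamma^{\beta+1}<\infty$. ∎

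## 5 Proofs of the main results

### 5.1 Auxiliary lemmata

Fix a state $i$. The first lemma gives the necessity of the moment conditions in both theorems.

**Lemma 5.1.** *Let $\mathbb P(Y>0)>0$, $\alpha\ge0$, $x\ge0$ and $\sigma=\sigma^\le(-x)$. If $p:=\mathbb P(\sigma=\infty)>0$ and $\mathbb E\sigma^\alpha\mathbf 1_{\{\sigma<\infty\}}<\infty$, then $\mathbb EJ(D)^{1+\alpha}<\infty$.*

*Proof.* Let $n\ge1$. If $J(z)\ge2n/p$, then $z>0$, and (2.2) gives

$$\mathbb P(\sigma>\tau_n,\ W_n\le z)\ge p-\frac n{J(z)}\ge\frac p2.$$

Apply this with $z=(D_{n+1}-x)^+$, which is independent of the first $n$ cycles. If $z>0$ and $W_n\le z$, the walk enters $(-\infty,-x]$ during cycle $n+1$. Therefore

$$\mathbb P(\tau_n<\sigma\le\tau_{n+1})\ge\frac p2\,\mathbb P\Big(J\big((D-x)^+\big)\ge\frac{2n}p\Big).$$

Multiply by $n^\alpha$ and sum over $n$. Since $\tau_n\ge n$, the sum on the left is at most $\mathbb E\sigma^\alpha\mathbf 1_{\{\sigma<\infty\}}$. Thus $\mathbb EJ((D-x)^+)^{1+\alpha}<\infty$, and (2.1) completes the proof. ∎

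The next two lemmata give sufficiency.

**Lemma 5.2.** *Let $\mathbb P(Y>0)>0$ and $\mathbb EJ(D)<\infty$. Then, as $y\to\infty$, either $Y$ is integrable and $A(y)\to\mathbb EY$, or $A(y)\to\infty$. If the limit is positive, there are $c\in(0,\frac12]$ and $y_0>0$ such that*

$$\mathbb E\,e^{-(Y\vee(-y))/y}\le e^{-2c/J(y)}\qquad\text{for all }y\ge y_0.\tag{5.1}$$

*Proof.* Put $H_y=y\,(1-e^{-(Y\vee(-y))/y})$. The left side of (5.1) equals $1-\mathbb EH_y/y$, so (5.1) follows if $\liminf_{y\to\infty}\mathbb EH_y/m(y)>0$. We use the elementary bounds

$$\tfrac12(Y^+\wedge y)-2(Y^-\wedge y)\le H_y\le Y^+.$$

If $\mathbb EY^+<\infty$, then $Y^-\le D\le J(D)\,\mathbb EY^+$, so $Y$ is integrable. By dominated convergence, $A(y)$ and $\mathbb EH_y$ both tend to $\mathbb EY$, while $m(y)\to\mathbb EY^+$.

If $\mathbb EY^+=\infty$, then $(Y^-\wedge y)/m(y)$ tends to $0$ and is bounded by $J(Y^-\wedge y)\le J(D)$. By dominated convergence, $\mathbb E(Y^-\wedge y)=o(m(y))$. Hence $A(y)\to\infty$ and $\liminf\mathbb EH_y/m(y)\ge\frac12$. ∎

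**Lemma 5.3.** *Suppose that Theorem 3.1*(b) *holds at $i$, and take $c,y_0$ from Lemma 5.2. Then, for all $n\ge1$ and $x\ge y_0$,*

$$\mathbb P(W_n\le x)\le Ce^{-cn/J(x)}+Cn\,\mathbb E\,e^{-cn/J(D)},\tag{5.2}$$

$$\mathbb P(K(x)\ge n)\le Ce^{-cn/J(x)}+C\,\mathbb E\big[J(D)\,e^{-cn/J(D)}\big].\tag{5.3}$$

*Proof.* For $z\ge y_0$, put $W_s^z=\sum_{j=1}^s(Y_j\vee(-z))$. By (5.1), the sequence $\exp(-W_s^z/z+2cs/J(z))$, $s\ge0$, is a supermartingale starting at $1$. For $r\ge1$, the maximal inequality gives

$$q(r,z):=\mathbb P\big(W_s^z\le3z\text{ for some }s\ge(r-2)^+\big)\le e^{3-2c(r-2)/J(z)}\le e^5e^{-2cr/J(z)}.$$

Suppose that $W_{k-1}-D_k\le x$ for some $k\ge n$. Let $z=\max(x,D_1,\dots,D_k)$. Truncation at $-z$ then changes none of $Y_1,\dots,Y_k$.

If $z=x$, then $W^x_{k-1}\le2x$. This happens for some $k\ge n$ with probability at most $q(n,x)$.

Otherwise $z=D_l>x$ for some $l\le k$. Deleting cycle $l$, we find

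$$\sum_{j<k,\ j\ne l}\big(Y_j\vee(-D_l)\big)\le W_{k-1}+D_l\le x+D_k+D_l\le3D_l.$$

For fixed $l$, the sequence $(Y_j)_{j\ne l}$ is iid and independent of $D_l$. The sum above runs over an initial segment of this sequence, of length at least $(n\vee l)-2$. Conditioning on $D_l$, we see that this case occurs for some $k\ge n\vee l$ with probability at most

$$\mathbb E\big[q(n\vee l,D)\,\mathbf 1_{\{D>x\}}\big]\le e^5\,\mathbb E\,e^{-c(n+l)/J(D)}.$$

Summing over $l\ge1$ and using (2.3) proves (5.3). If $W_n\le x$, we may take $k=n$, so only $l\le n$ occurs. This proves (5.2). ∎

The last lemma is classical: see Spitzer [11], and Feller [4, Chapter XII] for the duality argument in its second half. We include a proof to keep the paper self-contained. Put $\nu(x)=\inf\{n\ge1:W_n>x\}$.

**Lemma 5.4.** *Suppose that $\sum_{n\ge1}n^{-1}\mathbb P(W_n\le0)<\infty$, or that $W_n>0$ eventually a.s. Then $W_n\to\infty$ a.s., $\mathbb E\nu(x)<\infty$ for all $x\ge0$, and $\mathbb EY>0$ if $Y$ is integrable.*

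*Proof.* We first show that the first hypothesis implies the second. Fix $n$ and consider the disjoint events

$$B_k=\{W_k\le0,\ W_l>0\text{ for }k<l\le6n\},\qquad 3n\le k\le6n.$$

Let $n<j\le2n$. On $B_k$, we have $W_j\le0$ or $W_k-W_j\le0$. Reversing the order of $Y_1,\dots,Y_k$ preserves $B_k$ and turns $W_k-W_j$ into $W_{k-j}$. Hence

$$\mathbb P(B_k)\le\mathbb P(B_k,\,W_j\le0)+\mathbb P(B_k,\,W_{k-j}\le0).$$

Both $j$ and $k-j$ lie in $[n,5n]$. Averaging over $j$ and summing over $k$ gives

$$\mathbb P\Big(\min_{3n\le k\le6n}W_k\le0\Big)\le\frac2n\sum_{j=n}^{5n}\mathbb P(W_j\le0)\le10\sum_{j=n}^{5n}\frac{\mathbb P(W_j\le0)}j.$$

This is summable over $n=1,2,4,\dots$, so $W_k>0$ eventually a.s. by the Borel–Cantelli lemma.

Under the second hypothesis, $(W_n)_{n\ge0}$ a.s. attains its minimum for a last time. Let $\theta=\mathbb P(W_k>0\text{ for all }k\ge1)$. Decomposing at that time and reversing the increments before it, we get

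$$1=\theta\sum_{n\ge0}\mathbb P(W_n\le W_k\text{ for all }k\le n)=\theta\sum_{n\ge0}\mathbb P(\nu(0)>n).$$

Thus $\mathbb E\nu(0)<\infty$. The strictly ascending ladder heights have iid positive increments, so the number of ladder steps needed to exceed $x$ has finite mean. Wald's identity gives $\mathbb E\nu(x)<\infty$.

Restarting the walk at $\nu(x)$ shows that $W_n>x$ eventually a.s. Finally, if $Y$ is integrable, then $\mathbb EY\,\mathbb E\nu(0)=\mathbb EW_{\nu(0)}>0$. ∎

### 5.2 Proof of Theorem 3.1

**"(a)⇒(b)"** Fix any $i$. Since $W_n\to\infty$, we have $\mathbb P(Y>0)>0$. Since $\inf_nS_n>-\infty$ a.s., we have $\mathbb P(\sigma^\le(-x)=\infty)>0$ for large $x$. Lemma 5.1 with $\alpha=0$ gives $\mathbb EJ(D)<\infty$. By Lemmata 5.2 and 5.4, $A(y)$ has a limit in $(0,\infty]$.

**"(b)⇒(a)"** Suppose that (b) holds at one state $i$. By dominated convergence, the right side of (5.3) tends to $0$ as $n\to\infty$. Hence $K(x)<\infty$ a.s. for every $x\ge y_0$, so $S_n\to\infty$ $\mathbb P_i$-a.s. The strong Markov property at $\tau(j)$ gives the same under every $\mathbb P_j$.

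**"(c)⇔(3.1)"** Write each positive time as $\tau_n+k$ with $1\le k\le\tau_{n+1}-\tau_n$. Cycle $n+1$ is independent of $(\tau_n,W_n)$, so

$$\Sigma(x):=\sum_{t\ge1}\frac{\mathbb P(S_t\le x)}t=\mathbb E\sum_{k=1}^\tau G(k,x-S_k),\qquad G(k,y):=\sum_{n\ge0}\mathbb E\,\frac{\mathbf 1_{\{W_n\le y\}}}{\tau_n+k}.\tag{5.4}$$

Suppose that (3.1) holds at $i$. By "(a)⇒(b)" for the ordinary walk $(W_n)$, we have $\mathbb EJ(Y^-)<\infty$, and (5.2) holds with $Y^-$ in place of $D$. Let $y\ge0$ and $u=J(y\vee y_0)\le J(y_0)J(y)$. Splitting the sum at $n=u$ and using (2.3), we obtain

$$\begin{aligned}G(k,y)\le\sum_{n\ge0}\frac{\mathbb P(W_n\le y)}{n+k}&\le\sum_{0\le n\le u}\frac1{n+k}+\frac Cu\sum_{n\ge1}e^{-cn/u}+C\,\mathbb E\sum_{n\ge1}e^{-cn/J(Y^-)}\\&\le C+\log^+\frac{J(y)}k.\end{aligned}\tag{5.5}$$

Take $y=x+S_k^-$. By (5.4), (2.1) and $\mathbb E\tau<\infty$, the series $\Sigma(x)$ is finite for all $x\ge0$. Lemma 4.1(a) extends this to all initial states.

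Conversely, suppose that $\Sigma(x)<\infty$ for one pair $(i,x)$. The walk $(bn-\tau_n)$ satisfies (b) by (2.1), so the series bound in (5.5) applies to it. With $k=1$ and $y=0$, it gives $\sum_nn^{-1}\mathbb P(\tau_n\ge bn)<\infty$. Hence

$$\sum_{n\ge1}\frac{\mathbb P(W_n\le0)}n\le b\,\Sigma(x)+\sum_{n\ge1}\frac{\mathbb P(\tau_n\ge bn)}n<\infty,$$

and $W_n\to\infty$ a.s. by Lemma 5.4.

For $y>0$ and $0\le n\le J(y)/4$, (2.2) and Markov's inequality give $\mathbb P(W_n\le y,\ \tau_n\le bn)\ge\frac12$. Therefore

$$G(k,y)\ge\frac1{2b}\sum_{0\le n\le J(y)/4}\frac1{n+k}\ge\frac1{2b}\log\Big(1+\frac{J(y)}{4k}\Big)\ge\frac1{8b}\log^+\frac{J(y)}k.$$

If $S_k<0$, then $G(k,x-S_k)\ge G(k,S_k^-)$. If $S_k\ge0$, the $k$th term in (3.1) vanishes. By (5.4), the expectation in (3.1) is at most $8b\,\Sigma(x)$, so (3.1) holds at $i$. Together, the two directions prove the equivalence and both some/all assertions.

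**"(b)⇒(c)"** For $u\ge1$ and $r=\lfloor u\rfloor$, we have $\sum_{k\ge1}\log^+(u/k)=\log(u^r/r!)\le u$. Since $S_k^-\le D$ for $k\le\tau$, the expectation in (3.1) is at most $\mathbb EJ(D)$. Also $W_n\to\infty$ by (a). Thus (3.1) holds.

**"(c)⇒(d)"** By (3.1), $W_n\to\infty$ a.s. for every choice of $i$. Lemma 5.4 and Wald's identity give

$$\mathbb E\sigma^>(x)\le\mathbb E\tau_{\nu(x)}=\mathbb E\tau\,\mathbb E\nu(x)<\infty.$$

**The criterion (3.2).** By Lemma 4.1(b), the assumption $\mathbb E\tau\log\tau<\infty$ holds at every state if it holds at one. The integral in (3.2) equals $\mathbb E\sum_{k\le\tau}\log J(S_k^-)$. For $u\ge1$, we have $0\le\log u-\log^+(u/k)\le\log k$. So the integral lies between the expectation in (3.1) and that expectation plus $\mathbb E\tau\log\tau$. ∎

### 5.3 Proof of Theorem 3.3

By Lemma 4.1(b) and Theorem 3.1, both $\mathbb E\tau^{1+\alpha}<\infty$ and the hypothesis of Lemma 5.3 hold at every state. Fix $i$.

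**"(a)⇒(b)"** Multiply (5.3) by $n^{\alpha-1}$ and sum over $n$. By (2.3),

$$\mathbb EK(x)^\alpha\le C\big(J(x)^\alpha+\mathbb EJ(D)^{1+\alpha}\big)<\infty,\qquad x\ge y_0.$$

The same argument applies to the walk $(bn-\tau_n)$. Indeed, its increment $b-\tau$ has positive mean, $(b-\tau)^-\le\tau$, and its $J$-function grows at most linearly by (2.1). Hence $L=\sup\{n\ge0:\tau_n\ge bn\}$ satisfies $\mathbb EL^\alpha<\infty$. Now

$$\rho(x)\le\tau_{K(x)+L+1}\le b\,(K(x)+L+1).$$

As $\rho$ is nondecreasing, $\mathbb E\rho(x)^\alpha<\infty$ for all $x\ge0$. Lemma 4.1(a) extends this to all initial states.

**"(b)⇒(c)"** Let $\rho'=\sup\{n\ge0:S_{\tau+n}\le S_\tau\}$. Then $\sigma_{\min}\le\tau+\rho'$, and $\rho'$ has the law of $\rho(0)$, which is at most $\rho(x)$.

**"(c)⇒(d)"** For every $x\ge0$, we have $\sigma^\le(-x)\le\sigma_{\min}$ on $\{\sigma^\le(-x)<\infty\}$. So the expectation in (d) is finite for all $x$. Positive divergence gives $\mathbb P(\sigma^\le(-x)=\infty)>0$ for large $x$.

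**"(d)⇒(a)"** This is Lemma 5.1.

All four implications hold at any fixed state, and the first yields (b) for all $(i,x)$. This proves the some/all assertions and the last sentence of the theorem. ∎

## 6 Counterexamples

The following ordinary random walks justify the corrections in Remark 3.2. Both have mean zero and finite positive variance. Thus $\mathbb P(S_n\le x)\to\frac12$, and conditions (a) and (c) of Theorem 3.1 fail.

**Example 6.1.** Let $X_1=1-\xi$ with $\xi$ standard exponential. For $y\ge1$,

$$A(y)=\mathbb E(X_1^--y)^+=e^{-1-y}>0,$$

and $\mathbb EJ(X_1^-)<\infty$ by (2.1). So eventual positivity of $A$ is not enough in Theorem 3.1(b).

**Example 6.2.** For the simple symmetric random walk, $\tau=1$, $\mathbb V=\frac12\delta_1$ and $J(1)=2$. So (3.2) alone does not imply Theorem 3.1(c).

## 7 Comparison with earlier proofs

The argument above replaces three parts of the proof in [1].

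1. **Sufficiency.** In [1], positive divergence is deduced from lemmata of Erickson [3] and Pruitt [10]. Moments of $\rho(x)$ then need two further arguments. For finite mean, they come from a separate theorem on the minimum of the walk, following Janson [8]. For infinite mean, the walk is randomly split in two and the Kesten–Maller theorem is applied to each part. Here all three conclusions come from (5.3).

2. **Necessity.** The proof of "(d)⇒(a)" in [1, Theorem 6.3] uses the dual MRW, positive recurrence of its ladder chain, and the weighted renewal estimates of [9]. Lemma 5.1 needs only (2.2).

3. **Solidarity.** Section 7 of [1] compares the tails of the cycle sums and the functions $J_i$ at different states. We never compare $J_i$ with $J_j$. We transfer the probabilistic conclusions instead, by Lemma 4.1.

The route through perturbed random walks [2, 6], described in [1, Section 12], gives the equivalences (a) $\Leftrightarrow$ (b) at a fixed state by quoting criteria for the sequence $(W_{n-1}-D_n)$. Those criteria themselves rest on the results of Erickson and of Kesten and Maller. In the present proof, Erickson's test for positive divergence and the Kesten–Maller criterion for last exit times are obtained as the one-state case.
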